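\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Odd angles and doubling]
{Odd angles and the doubling of\\ compact hyperbolic Coxeter polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that compact hyperbolic Coxeter $d$-polytopes whose dihedral angles are all even submultiples of $\pi$ exist exactly for $d\le5$. The corresponding bound for right-angled polytopes is $4$. Our five-dimensional example has only the angles $\pi/2$ and $\pi/4$, and has the right-angled $120$-cell as a facet. We also find all Coxeter polytopes tiled by Bugaenko's polytopes of dimensions $7$ and $8$: apart from these polytopes themselves, there is only one double of the first. So the doubling construction, which gives infinite series up to dimension $6$, cannot be continued from them, and neither can any other passage to reflection subgroups. No computer calculation is used.
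\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A convex polytope $P\subset\HH^d$, $d\ge2$, is a \emph{Coxeter polytope} if each of its dihedral angles equals $\pi/m$ for some integer $m\ge2$. The reflections in its facets generate a discrete group $W(P)$. We say that $P$ \emph{tiles} $P'$ if $P'$ is a fundamental chamber of a reflection subgroup of finite index in $W(P)$. All polytopes below are compact.

Coxeter polytopes with at most $d+4$ facets are now classified. The last case was settled by Mcleod \cite{Mcleod}, who showed that there is a single $6$-polytope $P_{6,10}$ with ten facets. In dimensions above $6$ the list has two members, both due to Bugaenko \cite{Bugaenko1984,Bugaenko1992} and both with eleven facets: a $7$-polytope $P_7$ \cite{FT2008} and an $8$-polytope $P_8$ \cite{Esselmann,Tumarkin}. No example is known for $d\ge9$. Vinberg's bound $d\le29$ \cite{Vinberg1984} has recently been lowered to $d\le17$ \cite{KolpakovLP}.

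Polytopes with many facets are usually built from small ones. If all angles along a facet are even submultiples of $\pi$, then the double of $P$ across that facet is again a Coxeter polytope. Allcock \cite{Allcock} calls such a facet a \emph{doubling wall}, and by repeated doubling he obtains infinitely many compact polytopes in every dimension $d\le6$. For instance, $P_{6,10}$ has two disjoint doubling walls and so tiles infinitely many polytopes. We determine two limits of this construction.

Call $P$ \emph{even} if all its facets are doubling walls. Right-angled polytopes are even, and they exist exactly for $d\le4$ \cite{PV}. The proof of that bound counts sides of $2$-faces. It does not apply to even polytopes in general, which may have triangular and quadrilateral faces. Write $[p,q,\dots]$ for the linear Coxeter diagram with labels $p,q,\dots$.

\begin{theorem}
\label{thm:even}
\begin{enumerate}
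\item[(a)] A compact hyperbolic Coxeter polytope of dimension $d\ge6$ has a dihedral angle $\pi/3$, or else its diagram has a subdiagram $[4,5]$ or $[4,7]$.
\item[(b)] There is a compact Coxeter polytope in $\HH^5$ all of whose dihedral angles are $\pi/2$ or $\pi/4$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:even}
Even compact hyperbolic Coxeter $d$-polytopes exist if and only if $2\le d\le5$.
\end{corollary}

Doubling is not the only source of reflection subgroups of finite index. Some Coxeter groups all of whose finite labels are odd have proper ones \cite{FTodd}. For the two polytopes of highest dimension we rule out every source.

\begin{theorem}
\label{thm:tile}
The group $W(P_8)$ has no proper reflection subgroup of finite index. The group $W(P_7)$ has exactly one, and it has index $2$. Thus $P_8$ tiles only itself, and $P_7$ tiles only itself and its double across its unique doubling wall.
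\end{theorem}

Both upper bounds are proved by looking at a point that is farthest from a base point. We take this device, and the inequality \eqref{eq:budget} below, from Kolpakov \cite[\S2.2]{KolpakovLP}; see also \cite{KolpakovRA,GuoZheng} for recent bounds in finite volume. For Theorem~\ref{thm:even}(a) we combine it with lower bounds for the radii of Coxeter polygons (\S\ref{sec:polygons}, \S\ref{sec:bound}). The example is assembled from copies of a prism of Makarov (\S\ref{sec:example}). For Theorem~\ref{thm:tile} we apply it to vertices of the tiling at which the subgroup is missing a reflection (\S\ref{sec:subgroups}). The results we quote, and the questions we leave open, are listed in \S\ref{sec:assumptions}.

\section{Preliminaries}
\label{sec:prelim}

We use the hyperboloid model in $\RR^{d,1}$ and put $\varphi=(1+\sqrt5)/2$. The facets of $P$ are identified with the nodes $i$ of its Coxeter diagram, and $e_i$ denotes the outward unit normal. If two facets meet at angle $\pi/m$, then $\ip{e_i}{e_j}=-\cos(\pi/m)$, and for $m\ge3$ the nodes are joined by an edge labelled $m$. If they diverge, the nodes are joined by a dashed edge of weight $-\ip{e_i}{e_j}>1$. Subdiagrams are always induced. A subdiagram is \emph{elliptic} if its Gram matrix is positive definite.

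\begin{proposition}[\cite{Vinberg1985}]
\label{prop:vinberg}
A compact hyperbolic Coxeter polytope is simple, its faces of codimension $k$ correspond to the elliptic subdiagrams with $k$ nodes, and no face has an obtuse dihedral angle. Its diagram has no affine subdiagram. In particular it does not contain $[4,4]$, and $\ip{e_i}{e_j}\ne-1$ for all $i,j$.
\end{proposition}

The next two lemmas are standard.

\begin{lemma}
\label{lem:projection}
Let $z$ be an interior point of a polytope with no obtuse dihedral angle. The orthogonal projection of $z$ to the plane of any face lies in the relative interior of that face.
\end{lemma}
\begin{proof}
The projection to the plane of facet $i$ is a positive multiple of $z-\ip z{e_i}e_i$. For $j\ne i$ its product with $e_j$ is $\ip z{e_j}-\ip z{e_i}\ip{e_i}{e_j}<0$. Now use induction on the codimension.
\end{proof}

Given $z,v\in\HH^d$, write
\begin{equation}
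\label{eq:u}
z=\cosh\dist(z,v)\cdot(v+u),\qquad u\in v^\perp,\qquad |u|=\tanh\dist(z,v)<1 .
\end{equation}

\begin{lemma}
\label{lem:two}
Let two segments of length $\ell$ leave $v$ at an angle $\theta$. If neither of their other ends is farther from $z$ than $v$ is, then
\[
\frac{\cosh\ell-1}{\cosh\ell+1}\le\frac{1+\cos\theta}{2}.
\]
\end{lemma}
\begin{proof}
Let $t_1,t_2$ be their unit tangent vectors at $v$. The ends are $v\cosh\ell+t_i\sinh\ell$, so the hypothesis reads $\cosh\ell-\ip u{t_i}\sinh\ell\le1$, that is, $\ip u{t_i}\ge\tanh(\ell/2)$. Hence $2\tanh(\ell/2)\le|t_1+t_2|=2\cos(\theta/2)$. Squaring gives the claim.
\end{proof}

\section{Radii of polygons}
\label{sec:polygons}

For a compact convex polygon $F\subset\HH^2$ put
\[
\rho(F)=\inf_{c\in\operatorname{int}F}\ \max_{x\in F}\ \tanh^2\dist(c,x).
\]
If $F$ contains two points at distance $D$, then
\begin{equation}
\label{eq:diam}
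\rho(F)\ge\tanh^2\frac D2=\frac{\cosh D-1}{\cosh D+1}.
\end{equation}
Recall that in a triangle with angles $\alpha,\beta,\gamma$, the side $D$ opposite $\gamma$ satisfies
\begin{equation}
\label{eq:cosine}
\cosh D=\frac{\cos\alpha\cos\beta+\cos\gamma}{\sin\alpha\sin\beta}.
\end{equation}

\begin{lemma}
\label{lem:quad}
Suppose a convex quadrilateral has no obtuse angle, and has angle $\theta$ at a vertex $p$. Then the diagonal $D$ through $p$ satisfies $\cosh D\ge\cot(\theta/2)$.
\end{lemma}
\begin{proof}
The diagonal divides $\theta$ into $\theta_1,\theta_2$ and the opposite angle into $\psi_1,\psi_2$, where $\theta_i$ and $\psi_i$ lie in the same triangle. By \eqref{eq:cosine}, $\cosh D\ge\cot\theta_i\cot\psi_i>0$ for $i=1,2$. As $\psi_1+\psi_2\le\pi/2$, we have $\cot\psi_1\cot\psi_2\ge1$. As $\cos\theta\ge0$, it follows that
\[
\cosh^2D\ge\cot\theta_1\cot\theta_2
=\frac{\cos(\theta_1-\theta_2)+\cos\theta}{\cos(\theta_1-\theta_2)-\cos\theta}
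\ge\frac{1+\cos\theta}{1-\cos\theta}=\cot^2\frac\theta2 .\qedhere
\]
\end{proof}

We write $(p,q,r)$ for the triangle with angles $\pi/p,\pi/q,\pi/r$.

\begin{proposition}
\label{prop:polygon}
Let $F$ be a compact Coxeter polygon with no angle $\pi/3$, other than $(2,4,5)$ and $(2,4,7)$. If $F$ is $(2,4,6)$ or $(2,5,5)$, then $\rho(F)\ge1/5$. Otherwise $\rho(F)\ge2/5$.
\end{proposition}
\begin{proof}
By \eqref{eq:diam}, a segment in $F$ with $\cosh D\ge3/2$ gives $\rho(F)\ge1/5$, and one with $\cosh D\ge7/3$ gives $\rho(F)\ge2/5$.

\emph{Triangles.} The hypotenuse of $(2,p,q)$, where $4\le p\le q$, has $\cosh D=\cot\frac\pi p\cot\frac\pi q$. This is $\sqrt3$ for $(2,4,6)$ and $1+2/\sqrt5$ for $(2,5,5)$, and both exceed $3/2$. For $p=4$ and $q\ge8$ it is at least $1+\sqrt2>7/3$. For $p\ge5$ and $q\ge6$ it is at least $\sqrt3\cot\frac\pi5>2.38$. A triangle with no right angle has all angles at most $\pi/4$, and then \eqref{eq:cosine} gives $\cosh D\ge1+\sqrt2$ for each side.

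\emph{Quadrilaterals.} The angle sum is less than $2\pi$, so some angle is at most $\pi/4$. Lemma~\ref{lem:quad} gives a diagonal with $\cosh D\ge\cot\frac\pi8=1+\sqrt2$.

\emph{Five or more sides.} Let $c$ be an interior point. By Lemma~\ref{lem:projection}, the perpendiculars from $c$ to the sides cut $F$ into at least five quadrilaterals, one at each vertex. One of them has angle at most $2\pi/5$ at $c$. By Lemma~\ref{lem:quad}, the corresponding vertex $x$ has $\cosh\dist(c,x)\ge\cot\frac\pi5$. Thus $\tanh^2\dist(c,x)\ge1-\tan^2\frac\pi5=2\sqrt5-4>2/5$.
\end{proof}

\section{The dimension bound}
\label{sec:bound}

We prove Theorem~\ref{thm:even}(a). Suppose that $P$ has dimension $d\ge6$, and that its diagram has no edge labelled $3$ and no subdiagram $[4,5]$ or $[4,7]$. Every connected elliptic diagram with three or more nodes has an edge labelled $3$. So the components of the diagram of any vertex of $P$ have one or two nodes.

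\begin{lemma}
\label{lem:faces}
Let $F$ be the $2$-face corresponding to an elliptic subdiagram $T$. Then $F$ is a Coxeter polygon with no angle $\pi/3$. If $F$ is a triangle $(2,p,q)$, the three facets that cut out its sides form a subdiagram $[p,q]$, no node of which is joined to $T$.
\end{lemma}
\begin{proof}
A vertex of $F$ has diagram $T\cup\{a,b\}$. Consider the basis of its tangent space dual to the normals at that vertex. The two sides of $F$ run opposite to the members of this basis indexed by $a$ and $b$. If $a$ and $b$ lie in different components, these vectors are orthogonal. Otherwise $\{a,b\}$ is a whole component, with some label $m\ge4$, and the angle of $F$ is $\pi/m$. This gives the first claim.

In a triangle $(2,p,q)$ every side contains a vertex with an acute angle. The corresponding node therefore lies in a component disjoint from $T$, and so is not joined to $T$. The labels among the three nodes are read off from the angles.
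\end{proof}

In particular, Proposition~\ref{prop:polygon} applies to every $2$-face of $P$.

Fix an interior point $z$ of $P$. Let $v$ be a point of $P$ farthest from $z$. It is a vertex; let $S$ be its diagram and define $u$ by \eqref{eq:u}. Since $d\ge6$, we can choose three disjoint pairs of nodes $S_1,S_2,S_3\subset S$, each of which is a component or consists of two isolated nodes. Let $F_i$ be the $2$-face corresponding to $S\setminus S_i$. Its tangent plane $V_i$ at $v$ is spanned by the normals in $S_i$. The three planes $V_i$ are mutually orthogonal, so the projections $u_i$ of $u$ to them satisfy
\begin{equation}
\label{eq:budget}
|u_1|^2+|u_2|^2+|u_3|^2\le|u|^2<1 .
\end{equation}

The projection $z_i$ of $z$ to the plane of $F_i$ is proportional to $v+u_i$, so $\tanh\dist(z_i,v)=|u_i|$. It is interior to $F_i$ by Lemma~\ref{lem:projection}. For $x\in F_i$ we have
\[
\cosh\dist(z,x)=\cosh\dist(z,z_i)\cosh\dist(z_i,x),
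\]
so $v$ is a point of $F_i$ farthest from $z_i$. Hence $|u_i|^2\ge\rho(F_i)$. As $\frac15+\frac25+\frac25=1$, Proposition~\ref{prop:polygon} and \eqref{eq:budget} show that at least two of the faces, say $F_1$ and $F_2$, are triangles of type $(2,4,6)$ or $(2,5,5)$.

For $i=1,2$ let $r_i$ be the facet that cuts out the side of $F_i$ opposite $v$. By Lemma~\ref{lem:faces}, $r_i$ is joined to $S_i$ and not to $S\setminus S_i$. Thus $r_1\ne r_2$, and
\[
e_{r_i}=x_i+s_iv,\qquad x_i\in V_i,\qquad s_i>0,\qquad
s_i^2=-\frac{\det(S_i\cup\{r_i\})}{\det S_i},
\]
where $\det$ is the determinant of the Gram matrix. We have $\det[4,6]=-\frac14$ and $\det[5,5]=-\cos\frac{2\pi}5$, while $\det S_i$ is the squared sine of the angle of $F_i$ at $v$. The possible values are therefore:
\[
\begin{array}{c|ccc|cc}
F_i&\multicolumn{3}{c|}{(2,4,6)}&\multicolumn{2}{c}{(2,5,5)}\\
\hline
\text{angle at }v&\pi/2&\pi/4&\pi/6&\pi/2&\pi/5\\
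s_i^2&1/4&1/2&1&\cos(2\pi/5)&2/\sqrt5
\end{array}
\]

Now $\ip{e_{r_1}}{e_{r_2}}=-s_1s_2$ lies in $[-1,0)$ and cannot be $-1$. So $s_1^2s_2^2=\cos^2(\pi/m)$ for some integer $m\ge4$. The products of two entries of the table that lie in $[\frac12,1)$ are $\frac12$, $\frac45$ and $2/\sqrt5$. The last two are impossible, because
\[
\cos^2\tfrac\pi6<\tfrac45<\cos^2\tfrac\pi7,\qquad
\cos^2\tfrac\pi9<\tfrac2{\sqrt5}<\cos^2\tfrac\pi{10}.
\]
Hence $m=4$ and, say, $s_1^2=1$. Then $S_1$ is the edge labelled $6$ of a diagram $[4,6]$, so $r_1$ is joined to a node $a\in S_1$ by an edge labelled $4$. Since $r_2$ is not joined to $a$, the nodes $a,r_1,r_2$ form a subdiagram $[4,4]$. This contradicts Proposition~\ref{prop:vinberg} and proves Theorem~\ref{thm:even}(a). \qed

\section{The five-dimensional example}
\label{sec:example}

Let $\Delta\subset\HH^4$ be the compact simplex $[5,3,3,3]$, with nodes $1,\dots,5$ in this order, and let $G=W(\Delta)$. The group $G$ is known to be commensurable with the reflection group of the right-angled $120$-cell \cite{JKRT}. We need an actual inclusion.

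Let $v$ be the vertex of $\Delta$ of type $H_4$, and let $\Phi\subset v^\perp$ be the set of its $120$ unit roots. The projection of $e_5$ to $v^\perp$ has squared length $\det H_3/(4\det H_4)=\varphi^2$. It is orthogonal to $e_1,e_2,e_3$, and so is proportional to a root. Thus
\begin{equation}
\label{eq:e5}
e_5=\varphi\alpha+\sqrt\varphi\,v\qquad\text{for some }\alpha\in\Phi .
\end{equation}
Put $L=\ZZ[\varphi]\Phi\oplus\ZZ[\varphi]\sqrt\varphi\,v$.

\begin{lemma}
\label{lem:unit}
The reflection in any unit vector of $L$ belongs to $G$.
\end{lemma}
\begin{proof}
The form $2\ip\cdot\cdot$ takes values in $\ZZ[\varphi]$ on $L$, and its Galois conjugate is positive definite. So these reflections preserve $L$ and generate a discrete group. We run Vinberg's algorithm \cite{Vinberg1972} for this group, starting at $v$.

Its mirrors through $v$ are those of $\Phi$, since $H_4$ is a maximal finite reflection group. Any other mirror has a unit normal $x+c\sqrt\varphi\,v$ with $x\perp v$ and $0\ne c\in\ZZ[\varphi]$, and its distance from $v$ has hyperbolic sine $|c|\sqrt\varphi$. Conjugating the equation $|x|^2-\varphi c^2=1$ shows that the conjugate of $c$ satisfies $|\bar c|\le\sqrt\varphi$. If $|c|<1$, then $|c\bar c|<2$, so $c$ is a unit and $|\bar c|\ge\varphi$, which is impossible. So none of these mirrors is closer to $v$ than $e_5^\perp$. The algorithm therefore selects $e_1,\dots,e_5$, and it stops there because $\Delta$ is compact.
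\end{proof}

\begin{proposition}
\label{prop:120}
The simplex $\Delta$ tiles the right-angled $120$-cell.
\end{proposition}
\begin{proof}
The right-angled $120$-cell centred at $v$ has the unit normals $\sqrt2\,\varphi\beta+\varphi^{3/2}v$, $\beta\in\Phi$. Indeed, the product of two of these is
\[
2\varphi^2\ip\beta{\beta'}-\varphi^3\in\ZZ[\varphi],
\]
which is $1$ for $\beta=\beta'$ and is $0$ for adjacent facets, where $\ip\beta{\beta'}=\varphi/2$. Take the three facets containing an edge and the two further facets at its ends. For the last two $\ip\beta{\beta'}=1/2$, so these five normals have Gram matrix
\[
I_3\oplus\begin{pmatrix}1&-\varphi\\-\varphi&1\end{pmatrix}.
\]
Its determinant $-\varphi$ is a unit. Consequently all $120$ normals are $\ZZ[\varphi]$-combinations of these five.

Complete the root $\alpha$ of \eqref{eq:e5} to four mutually orthogonal roots $\alpha_1,\alpha_2,\alpha_3,\alpha\in\Phi$. The vectors $\alpha_1,\alpha_2,\alpha_3,-\alpha,e_5$ of $L$ have the same Gram matrix. So the $120$-cell can be moved by an isometry to a position in which all its normals lie in $L$. By Lemma~\ref{lem:unit}, the reflections in its facets then lie in $G$.
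\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}\textup{(b)}]
Let $\Pi\subset\HH^5$ be the compact Coxeter prism whose facets $1,\dots,6$ form the diagram $[5,3,3,3,4]$, and whose facet $7$ diverges from $6$ and is orthogonal to the others \cite{Makarov,Kaplinskaja}. Identify facet $7$ with $\Delta$, and identify $G$ with the group generated by the reflections in the side facets $1,\dots,5$.

The angles between the side facets and the facets $6,7$ are $\pi/2$ and $\pi/4$. So there is a retraction $W(\Pi)\to G$ that kills the reflections in $6$ and $7$. Its kernel is generated by the conjugates of these two reflections. The union $G\Pi$ is a fundamental domain for the kernel bounded by its mirrors. It is therefore a chamber of the kernel, and in particular it is convex.

Let $C$ be a right-angled $120$-cell tiled by $\Delta$, and put
\[
U=\bigcup_{g\in G,\ g\Delta\subset C}g\Pi .
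\]
This is the intersection of $G\Pi$ with the preimage of $C$ under orthogonal projection to the hyperplane of $\Delta$. So $U$ is a compact convex polytope.

Consider a codimension-$2$ face of a tile that lies in $\partial U$. If it is the intersection of two side facets, the angle of $U$ along it is the angle of $C$ along the corresponding face, namely $\pi/2$ or $\pi$. If it is the intersection of a side facet with a facet of type $6$ or $7$, it lies in one or two tiles of $U$, each contributing the same angle $\pi/4$ or $\pi/2$. So every angle is $\pi/4$, $\pi/2$ or $\pi$, and the dihedral angles of $U$ are $\pi/4$ and $\pi/2$.
\end{proof}

The right-angled pentagon, dodecahedron and $120$-cell supply the remaining examples for Corollary~\ref{cor:even}.

\section{Polytopes tiled by Bugaenko's polytopes}
\label{sec:subgroups}

The diagrams of $P_7$ and $P_8$ are shown in Figure~\ref{fig:diagrams}. In this section roots are normalized to have squared length $2$.

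\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
  nd/.style={circle,fill,inner sep=1.7pt},font=\small]
\node[nd,label=left:$1$]    (a1) at (-3,0) {};
\node[nd,label=above:$2$]   (a2) at (-2,0) {};
\node[nd,label=above:$3$]   (a3) at (-1,0) {};
\node[nd,label=below:$0$]   (a0) at (0,0) {};
\node[nd,label=above:$3'$]  (b3) at (1,0) {};
\node[nd,label=above:$2'$]  (b2) at (2,0) {};
\node[nd,label=right:$1'$]  (b1) at (3,0) {};
\node[nd,label=right:$4$]   (a4) at (-1.3,-0.9) {};
\node[nd,label=left:$4'$]   (b4) at (1.3,-0.9) {};
\node[nd,label=right:$5$]   (a5) at (0,1.1) {};
\node[nd,label=above:$6$]   (a6) at (0,2.6) {};
\draw (a1)--(a2)--(a3)--(a0)--(b3)--(b2)--(b1);
\draw (a0)--(a5);
\draw (a2)--node[left,font=\scriptsize]{$5$}(a4);
\draw (b2)--node[right,font=\scriptsize]{$5$}(b4);
\draw (a1)--node[above left,font=\scriptsize]{$4$}(a6);
\draw (b1)--node[above right,font=\scriptsize]{$4$}(a6);
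\draw[dashed] (a5)--(a6);
\draw[dashed] (a1) .. controls (-2.8,-2.2) and (2.8,-2.2) .. (b1);
\node at (0,-2.3) {$P_7$};
\begin{scope}[xshift=8.2cm,xscale=0.9]
\node[nd,label=below:$1$]  (c1) at (-4,0) {};
\node[nd,label=below:$2$]  (c2) at (-3,0) {};
\node[nd,label=below:$3$]  (c3) at (-2,0) {};
\node[nd,label=below:$4$]  (c4) at (-1,0) {};
\node[nd,label=below:$0$]  (c0) at (0,0) {};
\node[nd,label=below:$4'$] (d4) at (1,0) {};
\node[nd,label=below:$3'$] (d3) at (2,0) {};
\node[nd,label=below:$2'$] (d2) at (3,0) {};
\node[nd,label=below:$1'$] (d1) at (4,0) {};
\node[nd,label=above:$5$]  (c5) at (-1,1.1) {};
\node[nd,label=above:$5'$] (d5) at (1,1.1) {};
\draw (c1)--node[above,font=\scriptsize]{$5$}(c2);
\draw (d1)--node[above,font=\scriptsize]{$5$}(d2);
\draw (c2)--(c3)--(c4)--(c0)--(d4)--(d3)--(d2);
\draw (c4)--(c5); \draw (d4)--(d5);
\draw[dashed] (c5)--(d5);
\node at (0,-2.3) {$P_8$};
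\end{scope}
\end{tikzpicture}
\caption{Bugaenko's polytopes. Unmarked solid edges have label $3$. The dashed edges $11'$ of $P_7$ and $55'$ of $P_8$ have weight $\varphi$ (\S\ref{sec:verification}).}
\label{fig:diagrams}
\end{figure}

\subsection{The long edge}
In $P_7$ the nodes $2,3,0,3',2',5$ form a diagram $E_6$, and adding $1$ or $1'$ gives $E_7$. In $P_8$ the nodes $2,3,4,0,4',3',2'$ form a diagram $A_7$, and adding $5$ or $5'$ gives $E_8$. So $P_d$ has an edge joining two vertices of type $E_d$. We call it, and its images under $W=W(P_d)$, \emph{long edges}, and we call their ends \emph{special points}.

Let $R$ be the root system of type $E_d$ at a special point, and $W(R)$ its Weyl group. The long edges at that point leave in the directions of an orbit $W(R)\omega$. Here $\omega$ is the fundamental weight orthogonal to $E_6$ for $d=7$, and to $A_7$ for $d=8$. Its squared length is $3/2$ and $8$ respectively.

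\begin{lemma}
\label{lem:long}
Let $z\in\HH^d$. Of any two distinct long edges at a special point $v$, at least one ends farther from $z$ than $v$.
\end{lemma}
\begin{proof}
To find the length $\ell$ of a long edge, project the roots of the two end facets to the orthogonal complement of the roots of the edge. Before projection their product is $-2\varphi$.

For $d=7$, the fundamental weights of $E_6$ at the nodes $2,2'$ have squared length $4/3$ and product $2/3$. For $d=8$, the fundamental weights of $A_7$ at the nodes $4,4'$ have squared length $15/8$ and product $9/8$. Thus
\[
\cosh\ell=\frac{2\varphi+2/3}{2-4/3}=3\varphi+1>5\quad(d=7),\qquad
\cosh\ell=\frac{2\varphi+9/8}{2-15/8}=16\varphi+9>31\quad(d=8).
\]

Two distinct members of $W(R)\omega$ differ by a nonzero vector of the root lattice, which has squared length at least $2$. So the angle $\theta$ between them has $\cos\theta\le1-|\omega|^{-2}$, which is $1/3$ for $d=7$ and $7/8$ for $d=8$. If the lemma failed, Lemma~\ref{lem:two} would give $\cosh\ell\le5$ and $\cosh\ell\le31$ respectively.
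\end{proof}

\subsection{Proper subsystems}

\begin{lemma}
\label{lem:roots}
Let $R'\ne R$ be a subset of $R$ that is closed under the reflections in its own members. Then there are two vectors in $W(R)\omega$, inequivalent under $W(R')$, each of which is orthogonal to a root in $R\setminus R'$.
\end{lemma}
\begin{proof}
The set $R'$ is a simply laced root system, possibly empty, so it consists of all vectors of squared length $2$ in $\ZZ R'$. Hence $\ZZ R'\ne\ZZ R$. Choose a prime $p$ and a nonzero homomorphism $\chi\colon\ZZ R\to\ZZ/p$ that vanishes on $R'$.

Every root lies in a subsystem $D_4$, so there is such a subsystem on which $\chi$ is not zero. At most six of its twelve pairs of opposite roots are killed by $\chi$, because a proper subsystem of $D_4$ has at most twelve roots. The twelve pairs fall into three frames of four mutually orthogonal pairs. Therefore there are orthogonal roots $\beta,\gamma$ with $\chi(\beta)\ne0$ and $\chi(\gamma)\ne0$.

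The roots orthogonal to a given root of $R$ form an irreducible system, $D_6$ or $E_7$. So $W(R)$ is transitive on ordered pairs of orthogonal roots. One such pair consists of the simple root $\gamma_0$ dual to $\omega$ and any other simple root $\beta_0$ not adjacent to it. For this pair $\ip\omega{\beta_0}=0$ and $\ip\omega{\gamma_0}=1$. Hence some $\lambda\in W(R)\omega$ has $\ip\lambda\beta=0$ and $\ip\lambda\gamma=1$.

The reflection in $\gamma$ takes $\lambda$ to $\lambda-\gamma$. Both vectors are orthogonal to $\beta\notin R'$. Weights in one $W(R')$-orbit differ by an element of $\ZZ R'$, whereas $\chi(\gamma)\ne0$. So $\lambda$ and $\lambda-\gamma$ are inequivalent under $W(R')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tile}}
Let $W'\le W$ be a reflection subgroup of finite index, and let $P'$ be a chamber of $W'$. It is a finite union of tiles $wP_d$. For a special point $v$, let $R_v$ be the root system at $v$, and let $R'_v$ be the set of roots in $R_v$ whose reflections lie in $W'$. Call $v$ \emph{deficient} if $R'_v\ne R_v$.

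Suppose there is a deficient point. Deficiency is invariant under $W'$, so $P'$ contains at least one such point, and it contains only finitely many. Fix $z\in\HH^d$, and let $v$ be a deficient point of $P'$ farthest from $z$.

The tangent cone of $P'$ at $v$ is a closed chamber of $W(R'_v)$. Move the two vectors given by Lemma~\ref{lem:roots} into this cone by elements of $W(R'_v)$. They remain distinct, and each remains orthogonal to a root in $R_v\setminus R'_v$. The corresponding long edges are edges of the tiling that begin in $P'$, so they lie entirely in $P'$. Each is contained in a mirror of $W$ that is not a mirror of $W'$, so its other end is deficient as well. By Lemma~\ref{lem:long}, one of these ends is farther from $z$ than $v$. This contradicts the choice of $v$.

So no special point is deficient, and $W'$ contains every $W$-conjugate of the reflection in facet $0$. Reflections in facets joined by an edge with an odd label are conjugate. For $P_8$ these edges connect all eleven nodes, and so $W'=W$. For $P_7$ they connect all nodes except $6$, and so $W'$ contains the normal closure of the other ten generators. Since facet $6$ is a doubling wall, this normal closure has index $2$, and its chamber is the double of $P_7$ across that facet. \qed

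\section{Verification of the diagrams}
\label{sec:verification}

Apart from the labels in Figure~\ref{fig:diagrams}, the proof of Theorem~\ref{thm:tile} uses one dashed weight for each polytope. We list normals from which all these data can be checked.

For $P_8$, let $v$ be the vertex of type $H_4\times H_4$, and let $\alpha,\alpha'$ be the unit roots of the two factors given by \eqref{eq:e5}. The three remaining unit normals are
\[
e_5=\varphi\alpha+\sqrt\varphi\,v,\qquad
e_{5'}=\varphi\alpha'+\sqrt\varphi\,v,\qquad
e_0=\varphi\alpha+\varphi\alpha'+\varphi^{3/2}v .
\]
They satisfy $\ip{e_0}{e_5}=\ip{e_0}{e_{5'}}=0$ and $\ip{e_5}{e_{5'}}=-\varphi$.

For $P_7$, use Bugaenko's form $-\varphi x_0^2+x_1^2+\dots+x_7^2$ with standard basis $\varepsilon_0,\dots,\varepsilon_7$. The nodes $2,3,0,3',2',1'$ have the roots $\varepsilon_{i+1}-\varepsilon_i$, $i=1,\dots,6$, in this order, and node $6$ has the unit normal $-\varepsilon_7$. The remaining roots are
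\begin{align*}
a_4&=(\varphi^{-1};\varphi,0,0,0,0,0,0),&
a_{4'}&=(\varphi^2;\varphi,\varphi,\varphi,\varphi,\varphi,0,0),\\
a_5&=(\varphi^3;\varphi^2,\varphi^2,\varphi^2,\varphi,\varphi,\varphi,\varphi),&
a_1&=(2\varphi^3;\varphi^3+1,\varphi^3,\varphi^3,\varphi^3,\varphi^3,\varphi^3,1).
\end{align*}
All four have squared length $2$, and $\ip{a_1}{\varepsilon_7-\varepsilon_6}=1-\varphi^3=-2\varphi$. So the edge $11'$ has weight $\varphi$.

\section{Assumptions and scope}
\label{sec:assumptions}

The proofs use the following published results, and no classification of polytopes by their number of facets.
\begin{enumerate}
\item Proposition~\ref{prop:vinberg}, and the classification and elementary properties of finite root systems.
\item Vinberg's algorithm \cite{Vinberg1972}, in Lemma~\ref{lem:unit}.
\item The existence and compactness of the simplex $\Delta$, the right-angled $120$-cell, the prism $\Pi$ \cite{Makarov,Kaplinskaja}, and the polytopes $P_7$ and $P_8$ \cite{Bugaenko1984,Bugaenko1992}.
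\end{enumerate}

We have not settled the central question, whether compact Coxeter polytopes exist for $d\ge9$. Theorem~\ref{thm:even} determines the maximal dimension only under its restriction on the angles, and we do not know whether the alternatives $[4,5]$ and $[4,7]$ can be dropped from it. Nor do we decide whether $\HH^7$ or $\HH^8$ contains infinitely many compact Coxeter polytopes. Theorem~\ref{thm:tile} shows that such a series cannot be tiled by $P_7$ or $P_8$.

\begin{thebibliography}{99}

\bibitem{Allcock}
D.~Allcock, \emph{Infinitely many hyperbolic Coxeter groups through dimension 19}, Geom. Topol. \textbf{10} (2006), 737--758.

\bibitem{Bugaenko1984}
V.~O. Bugaenko, \emph{Groups of automorphisms of unimodular hyperbolic quadratic forms over the ring $\ZZ[(\sqrt5+1)/2]$}, Moscow Univ. Math. Bull. \textbf{39} (1984), 6--14.

\bibitem{Bugaenko1992}
V.~O. Bugaenko, \emph{Arithmetic crystallographic groups generated by reflections, and reflective hyperbolic lattices}, Adv. Soviet Math. \textbf{8} (1992), 33--55.

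\bibitem{Esselmann}
F.~Esselmann, \emph{\"Uber kompakte hyperbolische Coxeter-Polytope mit wenigen Facetten}, Universit\"at Bielefeld, 1994.

\bibitem{FT2008}
A.~Felikson and P.~Tumarkin, \emph{On compact hyperbolic Coxeter $d$-polytopes with $d+4$ facets}, Trans. Moscow Math. Soc. \textbf{69} (2008), 105--151.

\bibitem{FTodd}
A.~Felikson, J.~Fintzen and P.~Tumarkin, \emph{Reflection subgroups of odd-angled Coxeter groups}, J. Combin. Theory Ser. A \textbf{126} (2014), 92--127.

\bibitem{GuoZheng}
L.~Guo and F.~Zheng, \emph{Dimension bounds for finite-volume hyperbolic Coxeter polytopes}, arXiv:2611.01795.

\bibitem{JKRT}
N.~W. Johnson, R.~Kellerhals, J.~G. Ratcliffe and S.~T. Tschantz, \emph{Commensurability classes of hyperbolic Coxeter groups}, Linear Algebra Appl. \textbf{345} (2002), 119--147.

\bibitem{Kaplinskaja}
I.~M. Kaplinskaja, \emph{Discrete groups generated by reflections in the faces of simplicial prisms in Lobachevskian spaces}, Math. Notes \textbf{15} (1974), 88--91.

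\bibitem{KolpakovRA}
A.~Kolpakov, \emph{Sharp dimension bounds for right-angled hyperbolic polytopes}, arXiv:2610.38900.

\bibitem{KolpakovLP}
A.~Kolpakov, \emph{Linear programming certificates for dimension bounds of hyperbolic Coxeter polytopes}, arXiv:2611.31913.

\bibitem{Makarov}
V.~S. Makarov, \emph{The Fedorov groups of four-dimensional and five-dimensional Lobachevsky space}, Studies in General Algebra, no.~1, Kishinev State Univ., 1968, 120--129.

\bibitem{Mcleod}
J.~Mcleod, \emph{Compact hyperbolic Coxeter six-dimensional polytopes with ten facets}, arXiv:2608.02894.

\bibitem{PV}
L.~Potyagailo and E.~Vinberg, \emph{On right-angled reflection groups in hyperbolic spaces}, Comment. Math. Helv. \textbf{80} (2005), 63--73.

\bibitem{Tumarkin}
P.~Tumarkin, \emph{Compact hyperbolic Coxeter $n$-polytopes with $n+3$ facets}, Electron. J. Combin. \textbf{14} (2007), R69.

\bibitem{Vinberg1972}
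E.~B. Vinberg, \emph{On groups of unit elements of certain quadratic forms}, Math. USSR-Sb. \textbf{16} (1972), 17--35.

\bibitem{Vinberg1984}
E.~B. Vinberg, \emph{The absence of crystallographic groups of reflections in Lobachevsky spaces of large dimension}, Trudy Moskov. Mat. Obshch. \textbf{47} (1984), 68--102.

\bibitem{Vinberg1985}
E.~B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys \textbf{40} (1985), 31--75.

\end{thebibliography}

\end{document}
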